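\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{A Short Proof of Pseudoperiodic Revivals\\ in the Linear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olver, Sheils and Smith showed that, at rational times, a solution of the free linear Schr\"odinger equation with pseudoperiodic boundary conditions is assembled from finitely many shifted and reflected copies of its initial datum.
We give a short proof of their theorem, including its explicit formula.
Adding to the solution a fixed multiple of its mirror image makes the boundary conditions quasiperiodic, and the rest is an ordinary Fourier series and a finite Fourier inversion.
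The argument needs no adjoint problem, no completeness theorem for non-self-adjoint operators, and no contour integration.
\end{abstract}

\section{Introduction}

On a circle, the free linear Schr\"odinger equation
\[
\ii u_t+u_{xx}=0
\]
has a striking arithmetic property.
Whenever the time is a rational multiple of a basic period, the solution is a finite superposition of translates of the initial profile.
This is known as \emph{revival}, or as the \emph{Talbot effect} after the optical experiment reported in~\cite{Talbot}.
It was analysed by Oskolkov~\cite{Oskolkov}, Berry and Klein~\cite{BerryKlein}, and Olver~\cite{Olver}, among others; a textbook account is in~\cite[\S2.3]{ErdoganTzirakis}.

Olver, Sheils and Smith~\cite{OSS} discovered that revivals survive under \emph{pseudoperiodic} boundary conditions, in which $u$ and $u_x$ are multiplied by two possibly different constants in passing from one end of an interval to the other.
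Such problems are usually not self-adjoint.
Their proof obtains a series for the solution, from a biorthogonal expansion or from the Unified Transform Method, and then computes the transforms of shifted and reflected data subinterval by subinterval.

The simplest earlier proof we know is due to Boulton, Farmakis and Pelloni~\cite[\S3]{BFP}.
It also starts from the biorthogonal expansion, and so requires the eigenfunctions of the problem and of its adjoint, their normalisation, and the fact, quoted there, that they form a basis.
The expansion is split into four series, each is identified with the solution of a periodic problem, and the periodic revival theorem is applied to all four.

The aim of this paper is to dispense with the non-self-adjoint spectral theory on which both proofs rest.
We show that, for one explicit constant $\rho$, the invertible substitution
\[
v(t,x)=u(t,x)+\rho\,u(t,L-x)
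\]
makes the two boundary multipliers equal and of modulus one.
The problem for $v$ is then solved by a single orthogonal Fourier series.
Existence, uniqueness and the eigenfunction expansion of $u$ come with the substitution, and the four families of copies in the revival formula arise from applying it once and undoing it once.
The only analytic input is the elementary theory of Fourier series.

The ingredients have precedents.
Hussein, Krej\v{c}i\v{r}\'{\i}k and Siegl~\cite[\S6]{HKS} construct similarities between Laplacians on metric graphs by letting a constant matrix mix the edges, a device that Hussein~\cite{Hussein} calls a generalized reflection principle.
Our substitution is of this kind, with the two halves of the interval as edges.
The treatment of quasiperiodic conditions by expanding the square in the dispersion relation appears in~\cite{OSS,BFP}, see also~\cite{Farmakis}, and the finite Fourier inversion is the classical one from the periodic theory.
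Our contribution is the explicit reduction of the pseudoperiodic problem and the resulting proof.

\section{The Pseudoperiodic Problem}

Given $L>0$ and $\beta_0,\beta_1\in\CC$, consider the initial-boundary value problem on $0\le x\le L$,
\begin{equation}\label{ibvp}
\begin{aligned}
&\ii u_t+u_{xx}=0, &\qquad u(t,L)&=\beta_0\,u(t,0),\\
&u(0,x)=u_0(x), & u_x(t,L)&=\beta_1\,u_x(t,0).
\end{aligned}
\end{equation}
The standing hypothesis of~\cite{OSS}, which we adopt, is that $\beta_0+\beta_1\ne0$ and
\[
\cos\kappa_0L=\frac{1+\beta_0\beta_1}{\beta_0+\beta_1}
\qquad\text{for some real $\kappa_0$ with } \kappa_0L\notin\pi\ZZ .
\]
Put $\kappa_j=\kappa_0+2\pi j/L$ for $j\in\ZZ$, and $\gamma=e^{\ii\kappa_0L}=e^{\ii\kappa_jL}$. Then
\begin{equation}\label{disc}
(\beta_0+\beta_1)(\gamma+\gamma^{-1})=2(1+\beta_0\beta_1),\qquad \gamma^2\neq1 .
\end{equation}
We shall use the constants
\begin{equation}\label{consts}
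a=(\beta_0+\beta_1)\gamma-2,\qquad
b=(\beta_0+\beta_1)(\gamma-\gamma^{-1}),\qquad
\rho=\frac{\beta_0-\beta_1}{a},\qquad
\delta=\frac{\rho}{\gamma}.
\end{equation}
Here $b\ne0$, and we assume $a\neq0$, as is implicit in the definition of $\delta$ in~\cite{OSS}.
This excludes no boundary conditions, because replacing $\kappa_0$ by $-\kappa_0$ changes $a$ into $a-b$.
Finally, set
\begin{equation}\label{Xj}
X_j(x)=\frac{a\,e^{\ii\kappa_jx}+(\beta_1-\beta_0)\gamma\,e^{-\ii\kappa_jx}}{b},
\qquad
\widehat f(\kappa)=\int_0^Le^{-\ii\kappa x}f(x)\ud x .
\end{equation}

Since the data may be discontinuous, we read \eqref{ibvp} in the usual time-integrated sense.
Let $D(\beta_0,\beta_1)$ be the space of $f\in H^2(0,L)$ with $f(L)=\beta_0f(0)$ and $f'(L)=\beta_1f'(0)$.
A \emph{solution} is a continuous map $t\mapsto u(t,\cdot)\in L^2(0,L)$ such that, for every $t$, the function $U=\int_0^tu(\tau,\cdot)\ud\tau$ lies in $D(\beta_0,\beta_1)$ and $u(t,\cdot)=u_0+\ii U''$.
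Classical solutions have this property.

\subsection{Revival at rational times}

The \emph{rational times} are
\begin{equation}\label{time}
t=\frac{L^2}{4\pi}\,\frac pq,\qquad p,q\ \text{coprime positive integers}.
\end{equation}
For a function $f$ on $[0,L)$, let $f^+$ and $f^-$ be its extensions to $\RR$ satisfying
\[
f^\pm(x+L)=\gamma^{\pm1}f^\pm(x).
\]
Let $\alpha=e^{\pi\ii/q}$, and let $\varepsilon=0$ if $pq$ is even and $\varepsilon=1$ if $pq$ is odd.
For $0\le m<q$, define shifts and weights by
\begin{equation}\label{weights}
s_m=\Bigl(\frac mq+\frac\varepsilon2\Bigr)L,\qquad
w_m=\frac1q\sum_{n=0}^{q-1}(-1)^{\varepsilon n}\alpha^{-2nm-pn^2},
\end{equation}
and form the two superpositions
\begin{equation}\label{phipsi}
\phi(x)=\sum_{m=0}^{q-1}w_m\,e^{-\ii\kappa_0s_m}\,u_0^+(x+s_m),\qquad
\psi(x)=\sum_{m=0}^{q-1}w_m\,e^{\ii\kappa_0s_m}\,u_0^-(x+s_m).
\end{equation}
The same formulas, read for all real $x$, give $\phi^+$ and $\psi^-$.

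\begin{thm}[Olver--Sheils--Smith]\label{main}
For every $u_0\in L^2(0,L)$, problem \eqref{ibvp} has a unique solution. At the rational time \eqref{time},
\begin{equation}\label{revival}
u(t,x)=e^{\ii\kappa_0^2t}\,F(x;-2\kappa_0t),
\end{equation}
where, for $s\in\RR$,
\begin{align}
F(x;s)&=\frac1L\sum_{j\in\ZZ}e^{\ii\kappa_js}\,X_j(x)\,\bigl[\,\widehat\phi(\kappa_j)+\delta\,\widehat\psi(-\kappa_j)\,\bigr]\label{Fseries}\\
&=\frac{\phi^+(x+s)+\rho\,\psi^-(L-x-s)-\rho\,\phi^+(L-x+s)-\rho^2\,\psi^-(x-s)}{1-\rho^2}.\label{Fclosed}
\end{align}
Thus $u(t,\cdot)$ is a linear combination of $2q$ shifted and $2q$ reflected copies of the extended datum $u_0^\pm$, with shifts and coefficients that do not depend on $u_0$.
The series converges in $L^2(0,L)$. If $u_0$ is piecewise smooth, its symmetric partial sums also converge to \eqref{Fclosed} at all but finitely many points.
\end{thm}

\begin{rmk}
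Formulas \eqref{revival} and \eqref{Fseries} are Theorem~2.1 of~\cite{OSS}, with two corrections to the statement in the arXiv version.
Both corrections agree with calculations made elsewhere in that paper, and Example~\ref{ex} shows that both are needed.

First, the second argument of $F$ is printed there with $\kappa_0^2$ in place of $\kappa_0$.

Second, the functions $\phi,\psi$ in the printed statement are those with $\varepsilon=0$, which is the right choice only when $pq$ is even.
For odd $pq$, our \eqref{phipsi} gives the modified functions displayed after the proof in~\cite{OSS}, since then $(-1)^n\alpha^{-pn^2}=\alpha^{p(q-1)n^2}$.

To compare notation, read $\gamma^r$ as $e^{\ii\kappa_0Lr}$.
For $1-\ell/q<x/L<1-(\ell-1)/q$, the value $f^\pm(x+mL/q)$ is $f(x+mL/q)$ if $m<\ell$, and $\gamma^{\pm1}f(x+mL/q-L)$ if $m\ge\ell$; this produces the two sums over $m$ in~\cite{OSS}.
The weights for $\psi$ are written there with $\alpha^{2nm}$ in place of $\alpha^{-2nm}$. They are the same numbers, because $(-1)^{\varepsilon n}\alpha^{-pn^2}$ is even in $n$ and, as we check below, $q$-periodic.
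\end{rmk}

\subsection{Solution representation --- reduction by reflection}\label{sec:reduction}

Let $Rf(x)=f(L-x)$, so that $R^2=I$, and put
\[
S=I+\rho R .
\]
We claim that $S$ is invertible and carries $D(\beta_0,\beta_1)$ onto $D(\gamma,\gamma)$.
By \eqref{disc},
\[
a(a-b)=\bigl((\beta_0+\beta_1)\gamma-2\bigr)\bigl((\beta_0+\beta_1)\gamma^{-1}-2\bigr)
=(\beta_0+\beta_1)^2-4\beta_0\beta_1=(\beta_0-\beta_1)^2 .
\]
Hence $\rho^2a=a-b$, that is, $1-\rho^2=b/a\neq0$. So $S$ is invertible, with
\begin{equation}\label{Sinv}
S^{-1}=\frac{I-\rho R}{1-\rho^2}=\frac ab\,(I-\rho R).
\end{equation}
The relations $\rho a=\beta_0-\beta_1$ and $\rho(\beta_0-\beta_1)=a-b$ can be written
\[
\rho\gamma(\beta_0+\beta_1)=2\rho+\beta_0-\beta_1,\qquad
\rho\gamma(\beta_0-\beta_1)=\beta_0+\beta_1-2\gamma .
\]
Adding and subtracting them gives
\begin{equation}\label{mobius}
\gamma-\rho=\beta_0(1-\rho\gamma),\qquad \gamma+\rho=\beta_1(1+\rho\gamma).
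\end{equation}
Neither factor $1\mp\rho\gamma$ is zero, for otherwise \eqref{mobius} would give $\rho=\pm\gamma$ and then $\gamma^2=1$.
Now let $f\in H^2(0,L)$ and $g=Sf$. By \eqref{mobius},
\begin{align*}
g(L)-\gamma g(0)&=(1-\rho\gamma)f(L)-(\gamma-\rho)f(0)=(1-\rho\gamma)\bigl[f(L)-\beta_0f(0)\bigr],\\
g'(L)-\gamma g'(0)&=(1+\rho\gamma)f'(L)-(\gamma+\rho)f'(0)=(1+\rho\gamma)\bigl[f'(L)-\beta_1f'(0)\bigr].
\end{align*}
Since $S$ and $S^{-1}$ preserve $H^2(0,L)$, the claim follows.

The operator $S$ is bounded on $L^2$ and commutes with $\partial_x^2$.
Therefore $u$ solves \eqref{ibvp} if and only if $v=Su$ solves the \emph{quasiperiodic} problem, with both multipliers equal to $\gamma$ and datum $v_0=Su_0$.

That problem is elementary.
The functions $e^{\ii\kappa_jx}\in D(\gamma,\gamma)$ are the usual Fourier basis multiplied by the unimodular function $e^{\ii\kappa_0x}$. So every $f\in L^2(0,L)$ has the orthogonal expansion
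\begin{equation}\label{fourier}
f(x)=\frac1L\sum_{j\in\ZZ}\widehat f(\kappa_j)\,e^{\ii\kappa_jx}.
\end{equation}
For $f\in D(\gamma,\gamma)$, integration by parts gives $\widehat{f''}(\kappa_j)=-\kappa_j^2\widehat f(\kappa_j)$.
The $j$th coefficient of any solution therefore satisfies $\dot c=-\ii\kappa_j^2c$, which forces
\[
v(t,x)=\frac1L\sum_{j\in\ZZ}e^{-\ii\kappa_j^2t}\,\widehat{v_0}(\kappa_j)\,e^{\ii\kappa_jx}.
\]
Conversely, this series is a solution. Each term is one, the sum converges in $L^2$ uniformly in $t$, and its time integral, which gains a factor $\kappa_j^{-2}$, converges in $H^2$.

It remains to return to $u$.
As $Re^{\ii\kappa_jx}=\gamma e^{-\ii\kappa_jx}$ and $\widehat{Rg}(\kappa_j)=\gamma^{-1}\widehat g(-\kappa_j)$, formulas \eqref{consts}, \eqref{Xj} and \eqref{Sinv} give
\begin{equation}\label{dictionary}
S^{-1}e^{\ii\kappa_jx}=X_j(x),\qquad
(f+\rho Rg)^{\wedge}(\kappa_j)=\widehat f(\kappa_j)+\delta\,\widehat g(-\kappa_j).
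\end{equation}
Thus \eqref{ibvp} has exactly one solution, $u=S^{-1}v$, namely
\begin{equation}\label{solution}
u(t,x)=\frac1L\sum_{j\in\ZZ}e^{-\ii\kappa_j^2t}\,X_j(x)\,\bigl[\,\widehat{u_0}(\kappa_j)+\delta\,\widehat{u_0}(-\kappa_j)\,\bigr].
\end{equation}
This is the series that~\cite{OSS} obtains by the Unified Transform Method.

\section{Analytic derivation of the revivals}

\subsection{Shifts and reflections}\label{sec:shifts}

For $f\in L^2(0,L)$, the function $e^{\mp\ii\kappa_jx}f^\pm(x)$ has period $L$, so its integral is the same over every interval of length $L$. Consequently,
\begin{equation}\label{shift}
\int_0^Le^{\mp\ii\kappa_jx}f^\pm(x+s)\ud x=e^{\pm\ii\kappa_js}\,\widehat f(\pm\kappa_j),\qquad s\in\RR .
\end{equation}

This sums the series \eqref{Fseries}, for any $\phi,\psi\in L^2(0,L)$.
Put $G=\phi+\rho R\psi$.
The function $y\mapsto\psi^-(L-y)$ extends $R\psi$ and is multiplied by $\gamma$ when $y$ increases by $L$, so $G^+(y)=\phi^+(y)+\rho\,\psi^-(L-y)$.
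By \eqref{shift} and \eqref{dictionary}, the expansion \eqref{fourier} of $G^+(x+s)$ reads
\begin{equation}\label{Gexp}
\phi^+(x+s)+\rho\,\psi^-(L-x-s)=\frac1L\sum_{j\in\ZZ}e^{\ii\kappa_js}\,e^{\ii\kappa_jx}\,\bigl[\,\widehat\phi(\kappa_j)+\delta\,\widehat\psi(-\kappa_j)\,\bigr].
\end{equation}
Applying $S^{-1}$ turns the left side into \eqref{Fclosed} and the right side into \eqref{Fseries}, with convergence in $L^2$.
If $\phi,\psi$ are piecewise smooth, then \eqref{Gexp} is $e^{\ii\kappa_0x}$ times the Fourier series of a piecewise smooth function.
By Dirichlet's theorem it converges outside a finite set, and this remains true after $S^{-1}$ is applied.

\subsection{The case $q=1$}

The following illustration is not used in the proof.

\begin{eg}\label{ex}
Let $q=1$, so that $w_0=1$. If $p$ is even, then $\phi=\psi=u_0$. If $p$ is odd, then
\[
\phi(x)=e^{-\ii\kappa_0L/2}\,u_0^+(x+L/2),\qquad \psi(x)=e^{\ii\kappa_0L/2}\,u_0^-(x+L/2),
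\]
and \eqref{shift} shows that this half shift multiplies the $j$th term of \eqref{Fseries} by $(-1)^j$.

To see that it cannot be omitted, take $u_0=X_j$.
By \eqref{dictionary} and \eqref{solution}, $u=e^{-\ii\kappa_j^2t}X_j$, while the choice $\phi=\psi=u_0$ gives $F(x;s)=e^{\ii\kappa_js}X_j(x)$.
With that choice, the right side of \eqref{revival} equals $-u$ when $p=j=1$.
The case $j=0$ shows that $-2\kappa_0t$ cannot in general be replaced by $-2\kappa_0^2t$.
\end{eg}

\subsection{Arbitrary rational times}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence and uniqueness were established in Section~\ref{sec:reduction}, and the equality of \eqref{Fseries} and \eqref{Fclosed}, with the convergence statements, in Section~\ref{sec:shifts}.
Only \eqref{revival} remains.

The sequence $h(n)=(-1)^{\varepsilon n}\alpha^{-pn^2}$ has period $q$, because $h(n+q)/h(n)=(-1)^{\varepsilon q+pq}=1$.
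By \eqref{weights}, the $w_m$ are its discrete Fourier coefficients, so $\sum_mw_me^{2\pi\ii jm/q}=h(j)$ for all $j\in\ZZ$.
Multiplying by $(-1)^{\varepsilon j}$, and using this also with $-j$ in place of $j$, we obtain
\[
\sum_{m=0}^{q-1}w_m\,e^{\pm\ii(\kappa_j-\kappa_0)s_m}=\alpha^{-pj^2}.
\]
Hence \eqref{phipsi} and \eqref{shift} give
\[
\widehat\phi(\kappa_j)=\alpha^{-pj^2}\,\widehat{u_0}(\kappa_j),\qquad
\widehat\psi(-\kappa_j)=\alpha^{-pj^2}\,\widehat{u_0}(-\kappa_j).
\]
On the other hand, $\kappa_j^2=-\kappa_0^2+2\kappa_0\kappa_j+(2\pi j/L)^2$. At the time \eqref{time} this yields
\[
e^{-\ii\kappa_j^2t}=e^{\ii\kappa_0^2t}\,e^{-2\ii\kappa_0\kappa_jt}\,\alpha^{-pj^2}.
\]
By the last two displays, the series \eqref{solution} agrees term by term with $e^{\ii\kappa_0^2t}F(x;-2\kappa_0t)$.
\end{proof}

\section{Concluding remarks}

The proof explains why revivals do not require conservation of energy here.
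The operator $S$ multiplies the parts of a function that are even and odd about $x=L/2$ by $1+\rho$ and $1-\rho$, respectively.
After this rescaling, the pseudoperiodic flow is the unitary quasiperiodic one.
In particular, $\|Su(t,\cdot)\|_{L^2}$ is constant in time, even when $\|u(t,\cdot)\|_{L^2}$ is not.
For the nonconservative example $\beta_0=1/5$, $\beta_1=2$ plotted in~\cite{OSS}, we have $\rho=(1+2\sqrt2\,\ii)/3$ and $|1+\rho|=\sqrt2\,|1-\rho|$. So the $L^2$ norm of every solution stays within a factor $\sqrt2$ of its initial value.

The method has limits. It uses the hypothesis $\gamma^2\neq1$ to invert $S$, and it relies on each boundary condition involving derivatives of a single order.
It does not address the Robin and dissipative conditions that are explored numerically in~\cite{OSS}; for a class of Robin conditions, see the weak revivals of~\cite{BFP}.

\end{document}
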